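\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\He}{{\rm He}}

\begin{document}

\title{NOON states from down-conversion and laser light:\\
Near-unit fidelity at every photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mixing down-converted pairs with laser light produces $N$-photon NOON
states without heralding, but for $N>3$ the known fidelity is only
92--94\% even under ideal conditions [H.~F.~Hofmann and T.~Ono,
Phys.~Rev.~A {\bf 76}, 031806 (2007)]. We show theoretically that a
type-II source, a partial polarizer and a laser beam give a
post-selected fidelity of one for $N\le5$ and above 99.5\% for every
$N$. The infidelity falls as $1/(96N)$, and we prove that no two-mode
Gaussian state is asymptotically better. The predicted $N$-fold
fringes have more than 99\% visibility.
\end{abstract}

\maketitle

The state $(|N,0\rangle+|0,N\rangle)/\sqrt2$ responds to a phase shift
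$N$ times faster than a single photon does, which makes it a standard
probe for super-resolving measurements. A useful source should supply
this NOON state with high fidelity, from an apparatus that does not
grow with $N$.

For $N=2$, Wolfgramm, Cer\`e and Mitchell \cite{Wolfgramm} measured
99\% fidelity and 90\% fringe visibility with cavity-enhanced type-II
down-conversion. At larger $N$, exact NOON states can in principle be
made from non-Gaussian inputs
\cite{Kok,Pryde,Cable,Sivakumar,Armezzani} or by heralding
\cite{Nielsen,Mahmoudi}; with squeezed vacuum inputs this takes at
least $N-2$ herald photons \cite{Mahmoudi}. A much simpler approach is
to mix photon pairs with laser light and keep the events with $N$
photons in total. It is exact for $N=3$ \cite{Mitchell,Shafiei}.
Hofmann and Ono \cite{Hofmann} extended it to all $N$, and their scheme
has been realized up to $N=5$ \cite{Afek}. Its optimized fidelity is
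93.3\% for $N=4$, 94.1\% for $N=5$, 92.0\% near $N=10$ and
$\sqrt{8/9}\approx94.3\%$ for $N\to\infty$ \cite{Hofmann,Liu}. Seeding
a two-mode down-converter was found to give 93.3\% and 91\% for $N=4$
and 5 \cite{Kolkiran}. To our knowledge these are the best values for
unheralded two-mode Gaussian light.

We show that almost all of this error can be removed with one partial
polarizer. The resulting fidelity $F_N$ satisfies
\begin{equation}
F_N=1\ \ (N\le5),\qquad F_N>0.995\ \ (\text{all }N).
\label{eq:main1}
\end{equation}
We also find the limit of the approach. If $F_N^*$ is the supremum of
the post-selected NOON fidelity over all two-mode Gaussian states, pure
or mixed, then
\begin{equation}
\lim_{N\to\infty}N(1-F_N)=\lim_{N\to\infty}N(1-F_N^*)=\frac1{96}.
\label{eq:main2}
\end{equation}
These are theoretical results for one spatial and temporal mode per
polarization, the same idealization as in \cite{Hofmann}.

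The proposed setup combines elements that Mitchell, Lundeen and
Steinberg \cite{Mitchell} used for three photons: orthogonally
polarized pairs, a partial polarizer and laser light. There the laser
added one photon to one pair. Here it is bright enough that all ways of
dividing $N$ photons between the two sources interfere, as in
\cite{Hofmann}. Let $a$ and $b$ be the $H$ and $V$ modes. A type-II
source with its axes at $\pm45$~degrees emits
$\exp[r(b^{\dagger2}-a^{\dagger2})/2]|0\rangle$, with $0<r<1$. This
light meets a beam splitter that transmits all of $V$ and a fraction
$1/\gamma$ of the intensity of $H$. An $H$-polarized coherent state of
amplitude $\alpha\sqrt{r/(\gamma-1)}$, phase-locked to the pump, enters
the second input. When no photon leaves by the unused port, the output
is
\begin{equation}
|\Psi\rangle\propto\exp\Big[\sqrt{\frac r\gamma}\,\alpha a^\dagger
-\frac r{2\gamma}a^{\dagger2}+\frac r2b^{\dagger2}\Big]|0\rangle .
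\label{eq:state}
\end{equation}
At low gain this port need not be monitored. An $N$-fold coincidence
accompanied by a lost photon needs at least $N+1$ photons, and so has
relative probability $O(r)$ at fixed $N$. The same holds for
polarization-independent loss. At any gain, $|\Psi\rangle$ can instead
be prepared deterministically with two single-mode squeezers, one of
them seeded.

The term $a^{\dagger2}$ is absent in \cite{Hofmann}, where the value
$\sqrt{8/9}$ was traced to a photon-number variance that is twice too
large. This suggests the remedy: for $\gamma=3$ and $r\to1$ the new
term squeezes the amplitude of the laser light by just that factor of
two.

To calculate the fidelity we expand (\ref{eq:state}) using the Hermite
polynomials, $e^{\alpha t-t^2/2}=\sum_n\He_n(\alpha)t^n/n!$. The
amplitude for $m$ photons in $V$ and $N-m$ in $H$ is
$(r/\gamma)^{N/2}w_m/\sqrt{m!(N-m)!}$, where
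\begin{equation}
w_m=\gamma^{m/2}(m-1)!!\,\He_{N-m}(\alpha).
\end{equation}
Here and below $m$ is even, since the odd amplitudes vanish. The NOON
state in the $\pm45$~degree basis has amplitudes
$[2^{1-N}\binom Nm]^{1/2}$. Taking averages with the weights
$2^{1-N}\binom Nm$ we find, independently of $r$,
\begin{equation}
F_N=\frac{\langle w\rangle^2}{\langle w^2\rangle}
=\frac{A^2}{2^{N-1}N!\,Z},
\label{eq:F}
\end{equation}
with $A=\sum_m\binom Nm w_m$ and $Z=\sum_m w_m^2/[m!(N-m)!]$.

The fidelity is one when all $w_m$ are equal. For $N=2$ and 3 this
occurs at $\gamma=3$, with $\alpha^2=4$ and 6 respectively. For $N=4$
we take $\alpha^2=4+2\sqrt3$ and $\gamma=1+2/\sqrt3$, which gives
$w_m=7+4\sqrt3$. For $N=5$ we take $\alpha^2=6+3\sqrt2$ and
$\gamma=1+\sqrt2$, which gives $w_m=(9+6\sqrt2)\alpha$. For all $N\ge6$
we set
\begin{equation}
\gamma=3,\qquad \alpha=\sqrt{8N/3-2},
\label{eq:setting}
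\end{equation}
so that only the laser power changes with $N$. The identity
$\He_{n+2}=(\alpha^2-2n-1)\He_n-n(n-1)\He_{n-2}$ then becomes
\begin{align}
9(m-1)w_{m-2}={}&(2N+6m-9)w_m\nonumber\\
&-\frac{(N-m)(N-m-1)}{m+1}w_{m+2}.
\label{eq:rec}
\end{align}
The last term vanishes at the largest $m$, so (\ref{eq:rec}) fixes all
ratios of the $w_m$. For example, $N=6$ gives
$(w_6,w_4,w_2,w_0)=(405,351,345,419)$. Table~\ref{tab:small} lists the
results up to $N=18$, all of which exceed 99.7\%.

\begin{table}[t]
\caption{Fidelity for the setting (\ref{eq:setting}). The entries are
rounded values of the rational numbers given by (\ref{eq:F}) and
(\ref{eq:rec}), with $w_m$ scaled to one at the largest
$m$.\label{tab:small}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$&$\langle w\rangle$&$10^4(\langle w^2\rangle-\langle w\rangle^2)$&
$10^3(1-F_N)$\\ \hline
6&0.869&15.3&2.0\\
7&0.931&11.3&1.3\\
8&0.850&7.2&1.0\\
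9&0.905&7.9&1.0\\
10&0.829&7.4&1.1\\
11&0.880&9.4&1.2\\
12&0.809&8.7&1.3\\
13&0.856&10.2&1.4\\
14&0.788&8.6&1.4\\
15&0.833&9.3&1.3\\
16&0.768&7.5&1.3\\
17&0.811&7.7&1.2\\
18&0.749&6.0&1.1
\end{tabular}
\end{ruledtabular}
\end{table}

For $N\ge19$ we bound $A$ from below and $Z$ from above. The sum $A$ is
$N!$ times the coefficient of $t^N$ in $e^{\alpha t+t^2}$. It is
therefore a Gaussian moment, $A=h(\alpha)+(-1)^Nh(-\alpha)$, where
\begin{equation}
h(\xi)=\frac1{\sqrt{4\pi}}\int_0^\infty x^Ne^{-(x-\xi)^2/4}\,dx .
\end{equation}
With a bar for the average under the weight $x^Ne^{-x^2/4}$ on $x>0$,
we have
$h(\pm\alpha)=e^{-\alpha^2/4}h(0)\overline{e^{\pm\alpha x/2}}$.
Integration by parts gives
$\bar x=2N\,\overline{x^{-1}}\ge2N/\bar x$. Jensen's inequality and
$\alpha^2\ge2N$ then give $h(-\alpha)\le e^{-N}h(\alpha)$, so that
$A\ge(1-e^{-N})h(\alpha)$.

We compare $h$ with a corrected WKB approximation. Put $\nu=N+1/2$,
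$S=\sqrt{\xi^2+8\nu}$ and $v=\xi/S$. Since $2h''+\xi h'=Nh$, the
function $f=e^{\xi^2/8}h$ obeys $f''=S^2f/16$. Define
$g=e^{\xi^2/8+G-J}$, with
\begin{align}
G&=\nu\ln\frac{\xi+S}2-\frac12\ln S+\frac{\xi(S-\xi)}8-\frac\nu2,\\
J&=\int_v^1\Big[\frac{2-5x^2}{16\nu}+\frac{3(1-x^2)}{16\nu^2}\Big]dx .
\end{align}
Using $S'=v$ and $v'=(1-v^2)/S$ we find $g'/g=S/4-v/(2S)+\delta$, where
$\delta=(2-5v^2)/(2S^3)+12/S^5$, and
\begin{equation}
\frac{g''}g-\frac{S^2}{16}
=\frac{3(1+v)(5v^2-5v+2)}{S^4}-\frac{72v}{S^6}+\delta^2 .
\end{equation}
This is positive for all real $\xi$, because $|v|<1$,
$5v^2-5v+2\ge3/4$ and $S^2\ge156$. The Wronskian $g'f-gf'$ vanishes at
$-\infty$ and is therefore positive. Thus $g/f$ increases. It tends to
one at $+\infty$, where $h$ and $e^{G-J}$ are both asymptotic to
$\xi^N$. It follows that $\ln h\ge G-J$.

To evaluate this bound we regard $G$ as a function of $u=\xi^2$. At
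$u_0=8\nu/3=\alpha^2+10/3$ we have $S=2\xi$ and
$2G=N\ln(6\nu)+\ln(3/4)-\nu/3$. For $\alpha^2\le u\le u_0$,
\begin{equation}
\frac{dG}{du}=\frac{S/\xi-1}8-\frac1{4S^2}
\le\frac18+\frac{3(u_0-u)}{32\alpha^2}-\frac3{128\nu}.
\end{equation}
We integrate, use $N\ln(\nu/N)\ge1/2-1/(8N)$, and write
$C=\frac34(6N)^Ne^{-N/3-1/2}$. At $\xi=\alpha$ this gives
\begin{equation}
2G\ge\ln C-\frac1{8N}-\frac{25}{64(N-3/4)}+\frac5{32\nu}.
\end{equation}
At the same point $v^2=(4N-3)/(16N+3)$, so that
$0<1/2-v\le1/(4N)$. Splitting the integral $J$ at $x=1/2$ yields
$2J\le-11/(192\nu)+1/(8N^2)$. Collecting terms, for $N\ge19$,
\begin{equation}
\ln A^2\ge\ln C-\frac{29}{96N}-\frac{0.54}{N^2}.
\label{eq:A}
\end{equation}

For $Z$ we use Mehler's formula \cite{DLMF}, valid for $|t|<1$,
\begin{equation}
M(t)\equiv\sum_n\frac{\He_n(\alpha)^2}{n!}t^n
=\frac{e^{\alpha^2t/(1+t)}}{\sqrt{1-t^2}} .
\end{equation}
Writing $[(m-1)!!]^2/m!$ as a Wallis integral gives
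\begin{equation}
Z=\frac2\pi\int_0^1\frac{R(x)\,dx}{\sqrt{1-x^2}},\quad
R=\sum_m\frac{(3x)^m\He_{N-m}(\alpha)^2}{(N-m)!}.
\end{equation}
For $x\ge3/7$ we put $t=1/(3x)$ and extend the sum to all Hermite
indices with the parity of $N$. This gives
$2R\le t^{-N}[M(t)+M(-t)]$, where
$M(-t)/M(t)\le e^{-3\alpha^2/4}\le e^{-N}$. For smaller $x$ we use
$R(x)\le R(3/7)$. Hence
\begin{equation}
Z\le(1+e^{-N})\frac{3^NM(1/3)}\pi\,(I_1+I_2),
\end{equation}
where $I_2=\frac32(3/7)^Ne^{N/2-3/8}\arcsin(3/7)$ comes from $x<3/7$.
The substitution $x=(1-y)/(1+y)$ brings the other part to the form
\begin{align}
I_1&=\int_0^{2/5}\frac{K(y)\,dy}{\sqrt y\,(1+y)^{N+3/2}},\\
K&=\frac{\sqrt{1+y}\,(1-y)^{N+1}}{\sqrt{(1-2y)(1-y/2)}}
\exp\frac{(N-3/4)y}{1-y/2}.
\end{align}

We claim that $K\le1$ on this interval. Since
$\ln(1-y)+y/(1-y/2)\le0$, it is enough to take $N=19$. Then
$\ln K=\sum_{j\ge1}k_jy^j/j$, with
\begin{equation}
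k_j=2^{j-1}+(73j+1)2^{-j-1}-20-(-1)^j/2 .
\end{equation}
These coefficients are non-positive for $j\le4$ and positive for
$j\ge5$, so $y^{-4}\ln K$ increases. The claim follows from
$K(2/5)=\frac52\sqrt{7/5}\,(3/5)^{20}e^{73/8}<0.994$. Extending the
integral to infinity,
\begin{equation}
I_1\le\frac{\sqrt\pi\,\Gamma(N+1)}{\Gamma(N+3/2)}
\le\sqrt{\frac\pi{N+3/4}},
\end{equation}
where the last step holds because the ratio of its two sides increases
to one with $N$. The quantity $N^2I_2\sqrt{(N+3/4)/\pi}$ decreases for
$N\ge19$ and starts below 0.57. With
$N!\le\sqrt{2\pi N}(N/e)^Ne^{1/(12N)}$ we obtain
\begin{equation}
\ln(2^{N-1}N!\,Z)\le\ln C-\frac{28}{96N}+\frac{0.72}{N^2}.
\label{eq:Z}
\end{equation}
Equations (\ref{eq:F}), (\ref{eq:A}) and (\ref{eq:Z}) combine to
\begin{equation}
1-F_N\le\frac1{96N}+\frac{1.3}{N^2}<0.0042\qquad(N\ge19),
\label{eq:bound}
\end{equation}
which completes the proof of (\ref{eq:main1}).

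We turn to the limit for arbitrary Gaussian light. A mixed Gaussian
state is a mixture of pure Gaussian states \cite{Weedbrook}, and its
post-selected fidelity is a weighted mean of theirs. In view of
(\ref{eq:bound}), it therefore suffices to take any sequence of pure
Gaussian states with $1-F=O(\epsilon)$, where $\epsilon=1/N$, and show
that $\liminf N(1-F)\ge1/96$. We pass to a subsequence that realizes
this lower limit, and to further subsequences whenever bounded
quantities are required to converge. Limits of power series are taken
coefficient by coefficient.

Let the normalized $N$-photon state be $\sum_jc_j|N-j,j\rangle$ in the
two modes of the NOON state. Then $|c_0|,|c_N|\to1/\sqrt2$, and all
other $c_j$ are $O(\sqrt\epsilon)$. We will show that this fixes the
size of $c_3c_{N-3}$. A pure Gaussian state is obtained from the vacuum
by the exponential of a quadratic polynomial in the two creation
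operators. Replacing these by $t$ and $ty$, we write the exponential as
$\exp[N(tL+t^2Q/2)]$, with complex coefficients in
\begin{equation}
L=l_1+l_2y,\qquad Q=q_1+2py+q_2y^2 .
\end{equation}
Let $P_k(y)$ be its coefficient of $t^{N-k}$. Then
\begin{equation}
\frac{P_0(y)}{P_0(0)}=1+\sum_{j\ge1}\frac{c_j}{c_0}\binom Nj^{1/2}y^j,
\label{eq:P0}
\end{equation}
where the $j$th coefficient is $O(N^{(j-1)/2})$. Differentiating the
exponential in $t$ and in $y$ gives
\begin{align}
(1-k\epsilon)P_k&=LP_{k+1}+QP_{k+2},\label{eq:dt}\\
\epsilon P_k'&=L'P_{k+1}+\tfrac12Q'P_{k+2}.
\end{align}
In terms of $\Delta=L'Q-LQ'/2$, which has degree at most one, these
imply
\begin{align}
\Delta P_{k+1}&=\epsilon QP_k'-\tfrac12(1-k\epsilon)Q'P_k,
\label{eq:down}\\
\Delta P_2&=L'P_0-\epsilon LP_0'.\label{eq:two}
\end{align}

We first locate the parameters roughly. The rescaling $L\to\tau L$,
$Q\to\tau^2Q$ does not change the $N$-photon state. Let
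$\rho_i=\max(|l_i|,|q_i|^{1/2})$, which is non-zero because
$c_0c_N\ne0$. Exchanging the modes if necessary, we may assume that
$\rho_1/\rho_2$ is bounded, and we scale to $\rho_1=1$.

Divide all $P_k$ by a common constant so that the numbers
$\lambda_k=P_k(0)$ obey $\max(|\lambda_0|,|\lambda_1|)=1$. Then
$|\lambda_k|\le8^k$. For $|q_1|\ge1/4$ this follows from (\ref{eq:dt})
by induction on $k$. Otherwise $|l_1|=1$, and downward induction from
$\lambda_{N+1}=0$ gives $|\lambda_{k+1}|\le2|\lambda_k|$. We can thus
define a non-zero linear functional on polynomials by
$\Lambda[t^k]=\lim\lambda_k$. By (\ref{eq:dt}) it vanishes on all
multiples of $W=\lim(1-l_1t-q_1t^2)$, a polynomial of degree one or
two.

Now put $\sigma=\max(|l_2|,|p|,|\epsilon q_2|^{1/2})$ and
$y=\epsilon z/\sigma$. From the definition of $P_k$, as series in $z$,
\begin{equation}
P_k\to\Lambda[t^ke^{zU_1+z^2U_2/2}],
\end{equation}
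where $U_1=\lim(l_2t+pt^2)/\sigma$ and
$U_2=\lim\epsilon q_2t^2/\sigma^2$ are not both zero. Because $\rho_2$
is bounded away from zero, $\sqrt\epsilon/\sigma$ is bounded. Equation
(\ref{eq:P0}) then gives $P_0/P_0(0)\to1$, so that
\begin{equation}
\Lambda[e^{zU_1+z^2U_2/2}]=\Lambda[1].
\label{eq:const}
\end{equation}

Suppose that $\Lambda[1]=0$. Then $\Lambda[t]\ne0$, and $\Lambda[W]=0$
forces $q=\lim q_1\ne0$. On polynomials of degree at most two, the
kernel of $\Lambda$ is spanned by 1 and $W$. Since $U_i(0)=0$, the
orders $z$ and $z^2$ of (\ref{eq:const}) give in turn
$U_i=\beta_i(1-W)$ for $i=1,2$. Thus $P_1\to\Lambda[t]e^\varphi$, where
$\varphi=\beta_1z+\beta_2z^2/2$ is not zero. Also $Q\to q$ and
$Q'/(2\sigma)\to q\,d\varphi/dz$. Equation (\ref{eq:down}) with $k=0$
now gives
\begin{equation}
\frac\Delta{\sigma P_0(0)}\to
\frac q{\Lambda[t]}\,\frac d{dz}e^{-\varphi}.
\end{equation}
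The left side has degree at most one and the right side is not a
polynomial, which is a contradiction.

Hence $\Lambda[1]\ne0$. The functional $\Lambda$ is a combination of
evaluations at the roots of $W$, including a derivative if the root is
double. Exponentials of distinct polynomials without constant term are
linearly independent over the polynomials. So (\ref{eq:const}) requires
$U_1(t_1)=U_2(t_1)=0$ at some root $t_1$ of $W$. As $t_1\ne0$, we get
$U_2=0$ and $U_1\ne0$. Therefore $p/\sigma$ has a non-zero limit and
$-l_2/p\to t_1$. We rescale once more, with $\tau=-l_2/p$, and put
$\omega=q_2/p^2$ and $\Omega=\max(1,|\omega|)$. Then $l_1$ and $q_1$
remain bounded, $\rho_2$ remains bounded away from zero, and
\begin{equation}
l_2=-p,\quad l_1+q_1\to1,\quad\epsilon\Omega\to0,\quad
|p|^{-2}=O(\Omega).
\label{eq:rough}
\end{equation}

The parameters can now be found precisely. We use the variable $Y=py$,
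also for the derivatives, so that $L=l_1-Y$, $Q=q_1+2Y+\omega Y^2$ and
$D\equiv-\Delta=l_1+q_1+(1+l_1\omega)Y$. For the series $T=P_1/P_0$ and
$\eta=\epsilon P_0'/P_0=\sum_j\eta_jY^j$, Eqs.~(\ref{eq:down}) and
(\ref{eq:two}) read
\begin{align}
DT&=1+\omega Y-Q\eta,\label{eq:T1}\\
DT^2&=1+L\eta+\epsilon(QT'+Q'T/2).\label{eq:T2}
\end{align}
The logarithm of (\ref{eq:P0}) gives, for fixed $j\ge1$,
\begin{equation}
\eta_{j-1}=\frac{j\epsilon}{p^j}
\Big[\frac{c_j}{c_0}\binom Nj^{1/2}+O(N^{j/2-1})\Big].
\label{eq:eta}
\end{equation}

Expand in $X=\Omega Y$. By (\ref{eq:rough}) and (\ref{eq:eta}), the
coefficients of $1,X,X^2,X^3$ in $\eta$ are $O(\epsilon\Omega^{1/2})$,
$O(\epsilon^{1/2})$, $O(\Omega^{-1/2})$ and
$O(\epsilon^{-1/2}\Omega^{-1})$. The first two tend to zero. The
polynomials $L$, $Q$, $Q'$ and $D$ have bounded coefficients, and
$D(0)\to1$. By (\ref{eq:T1}), the coefficients of $T$ are then bounded
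through order $X^2$, and the next is
$O(1+\epsilon^{-1/2}\Omega^{-1})$. Through order $X^2$ the last term of
(\ref{eq:T2}) is thus $O(\epsilon\Omega+\epsilon^{1/2})$, and so
$(1+\omega Y-Q\eta)^2-D(1+L\eta)\to0$ to that order. The coefficients
of $X$ and $X^2$ give
\begin{equation}
\frac{(2-l_1)\omega-1}\Omega\to0,\qquad
\frac{\omega^2-(2-l_1)\eta_2}{\Omega^2}\to0 .
\end{equation}
Since $\eta_2=O(\Omega^{3/2})$, the second relation shows that $\Omega$
is bounded. In the limit, then, $(2-l_1)\omega=1$ and
$\eta_2=\omega^3\ne0$. As $\eta_2=O(|p|^{-3})$, the parameter $p$ is
bounded, and so are $l_2$ and $q_2$.

We write these conclusions, and (\ref{eq:eta}) for $j=3$, in a form
that does not depend on the scale $\tau$. With
$\kappa=\lim(-l_1l_2/p)\ne2$,
\begin{gather}
\frac{q_1l_2^2}{p^2}\to1-\kappa,\qquad
\frac{q_2}{l_2^2}\to\frac1{2-\kappa},\label{eq:inv}\\
\sqrt N\,\frac{c_3}{c_0}\to\sqrt{\frac23}\,
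\lim\Big(\frac{q_2}p\Big)^3.\label{eq:c3}
\end{gather}
We have just found that $\rho_2/\rho_1$ is bounded too. The whole
argument therefore applies with the modes exchanged, and $\kappa$ is
symmetric under this exchange. The relations (\ref{eq:inv}) and their
mirror images give two expressions for the same limit,
\begin{equation}
\lim\frac{q_1q_2}{p^2}=\frac{1-\kappa}{2-\kappa}
=\frac{\kappa^2}{(2-\kappa)^2}.
\end{equation}
Hence $\kappa=2/3$ and $q_1q_2/p^2\to1/4$. From (\ref{eq:c3}), its
mirror image and $1-F\ge|c_3|^2+|c_{N-3}|^2$ we conclude that
\begin{equation}
N(1-F)\ge2N|c_3c_{N-3}|\to\frac23\Big(\frac14\Big)^3=\frac1{96}.
\end{equation}
Together with (\ref{eq:bound}) this proves (\ref{eq:main2}). The
argument holds for any relative phase of the NOON state.

High fidelity does not require an exponentially small success
probability. For the setting (\ref{eq:setting}), the state
(\ref{eq:state}) contains $N$ photons with probability
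$(r/3)^NZ\sqrt{1-r^2}/M(r/3)$. Equations (\ref{eq:A}), (\ref{eq:Z}) and
$F_N\le1$ give $Z\sim3^NM(1/3)/\sqrt{\pi N}$. At $r=e^{-1/N}$ we have
$M(1/3)/M(r/3)\to\sqrt e$, and the probability is asymptotic to
$\sqrt{2/(\pi e)}/N\approx0.48/N$. This regime needs the two-squeezer
preparation, about $N/2$ photons in the $V$ squeezed vacuum, and
lossless photon counting. The $H$ mode never needs more than a factor
of two (3~dB) of squeezing.

Super-resolution can be observed by applying a phase $\theta$ between
the $\pm45$~degree modes and recording the parity of the number of $V$
photons \cite{Gerry}. For $N=2$, odd parity is the coincidence signal
used in \cite{Wolfgramm}. The parity operator exchanges the two modes,
and our state has $c_j=c_{N-j}$, so the probability of an odd count is
\begin{equation}
\frac12-\frac12\sum_j|c_j|^2\cos[(N-2j)\theta].
\end{equation}
As in \cite{Hofmann}, the terms in $\cos N\theta$ have total weight
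$F_N$, and the others have total weight $1-F_N$. The probability is
therefore at most $1-F_N$ where $\cos N\theta=1$, and at least $F_N$
where $\cos N\theta=-1$. Each of the $N$ fringes has a visibility of at
least $2F_N-1>99\%$, with every $N$-photon event counted.

In summary, Gaussian light from a fixed apparatus contains exact NOON
states of up to five photons, and NOON states of more than 99.5\%
fidelity at any photon number. At $N=10$, for example, the intrinsic
error falls from the 8\% of \cite{Hofmann} to 0.11\%. At large $N$ it
reaches the smallest value that two-mode Gaussian light allows. An
experiment will also have errors from distinguishability and phase
noise, which we have not included and which multi-particle tomography
can identify \cite{Adamson,Wolfgramm}. Cavity-enhanced type-II sources
are natural candidates for a test. Once filtered to a single cavity
line, their photons have coherence times longer than the detector
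resolution, which eases mode matching to the laser.

\end{document}
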